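\documentclass{llncs}

\usepackage{amsmath,amssymb}
\usepackage{stmaryrd}

\title{Round Elimination and Determinacy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subtitle{Marks's Games are the Distributive Fixed Points}
\institute{}

\newcommand\Pow{\mathcal{P}}
\newcommand\cX{\mathcal{X}}
\newcommand\cY{\mathcal{Y}}
\newcommand\RE{\mathsf{Q}}
\newcommand\REmax{\mathsf{Q}_{\max}}
\newcommand\M{\mathsf{M}}
\newcommand\Par{\mathbin{\bindnasrepma}}
\newcommand\up{^{\uparrow}}
\newcommand\pt[1]{\textit{(#1)}}
\newcommand\ptitem[1]{\item[\pt{#1}]}
\newcommand\line@{}
\newcommand\fact[1]{\par\noindent #1\par}
\newcommand\because@{}
\newcommand\by[1]{\par\noindent\quad$\Rightarrow$\quad$\{$\,{\small #1}\,$\}$\par}

\begin{document}
\maketitle

\begin{abstract}
  Two methods give logarithmic lower bounds for local problems on regular
  trees: fixed points of round elimination, from distributed computing, and
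  Marks's games, from Borel combinatorics. Brandt et al.\ asked how they are
  related.

  We show that the first method is strictly stronger than the second, and we
  identify the difference. Fixed points are described by finite lattices, and
  the game criterion proves exactly what \emph{distributive} lattices prove on
  edge-coloured trees. Every nontrivial distributive fixed point gives a Borel
  lower bound. In contrast, for each $\Delta\geq3$ there is a nontrivial fixed
  point with a Borel solution on every $\Delta$-regular Borel forest.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Introduction}

Round elimination fixed points go back to the lower bound for sinkless
orientation (\cite{sinkless}). In its general form (\cite{speedup}), round
elimination turns a local problem on regular trees into a problem that is one
round easier. A problem that this operation leaves unchanged is either solvable
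without communication, or needs $\Omega(\log n)$ deterministic rounds in the
LOCAL model (\cite{hide,auto}).

Marks (\cite{marks}) obtained lower bounds for Borel graphs by an argument that
looks quite different: two players build a tree, and winning strategies are
played against each other. Brandt, Chang, Greb\'ik, Grunau, Rozho\v{n} and
Vidny\'anszky (\cite{trees}) turned this argument into a finite criterion,
\emph{playability}, which also yields $\Omega(\log n)$ lower bounds. They
observed that each method gave bounds not known to follow from the other, and
asked for provable connections between the two. The closest result we know of
is due to Balliu, Brandt, Gabsdil, Olivetti and Suomela (\cite{universal}), who
used ``tripotent inputs'' to find fixed points for one family, the homomorphism
problems of~\cite{trees}.

We answer the question for all problems without inputs on regular trees. Every
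fixed point can be replaced by one whose labels form a finite lattice
(Proposition~\ref{prop:normal}). Every problem has a hardest relaxation on a
distributive lattice, and this relaxation is trivial on edge-coloured trees
exactly when the problem is playable (Proposition~\ref{prop:free} and
Lemma~\ref{lem:playable}). So whenever the game criterion gives a lower bound,
a fixed point gives it too.

In the other direction, distributive fixed points always give Borel lower
bounds, including some that playability misses
(Proposition~\ref{prop:borel}). General fixed points do not
(Proposition~\ref{prop:separation}). Round elimination therefore proves lower
bounds that are out of reach of any argument which also excludes Borel
solutions.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Local Problems and Round Elimination}

An integer $\Delta\geq3$ is fixed throughout, and
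$[\Delta]=\{1,\dots,\Delta\}$.

\begin{definition}
  A \emph{problem} $\Pi=(\Sigma,N,E)$ consists of a finite set $\Sigma$ of
  labels, a set $N\subseteq\Sigma^\Delta$ of \emph{configurations} closed under
  permutation of coordinates, and a symmetric relation $E\subseteq\Sigma^2$
  called \emph{compatibility}.

  A \emph{solution} on a $\Delta$-regular graph is a labelling of the
  half-edges such that the labels around each vertex form a configuration, and
  the two labels on each edge are compatible.
\end{definition}
A configuration is \emph{usable} if it occurs in some solution on the infinite
$\Delta$-regular tree. A problem is \emph{clean} if each label occurs both in
$N$ and in $E$. All configurations of a clean problem are usable, since a
solution can be grown outwards from any of them.

\begin{definition}
  A \emph{reduction} from $\Pi$ to $\Pi'=(\Sigma',N',E')$ is a map $f$ from the
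  usable configurations of $\Pi$ to $N'$ such that
  \[
    (c_i,d_j)\in E \quad\Rightarrow\quad \big(f(c)_i,f(d)_j\big)\in E'
  \]
  for all usable $c,d$ and all $i,j\in[\Delta]$. If there is one, we write
  $\Pi\to\Pi'$ and call $\Pi'$ a \emph{relaxation} of $\Pi$. Two problems are
  \emph{equivalent} if each is a relaxation of the other.

  A \emph{morphism} is a map $\Sigma\to\Sigma'$ that sends $N$ into $N'$ and
  $E$ into $E'$.
\end{definition}
A reduction is a zero-round algorithm: each vertex orders its edges and applies
$f$ to its own labels. It maps solutions to solutions, hence usable
configurations to usable ones, so reductions compose. Every morphism gives a
reduction. Every problem is equivalent to a clean one, obtained by deleting the
labels that occur in no usable configuration.

\begin{definition}
  A problem is \emph{trivial} if some $c\in N$ satisfies $(c_i,c_j)\in E$ for
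  all $i,j$. It is \emph{colour-trivial} if some $c\in N$ satisfies
  $(c_i,c_i)\in E$ for all $i$. A problem that is not colour-trivial is
  \emph{strongly nontrivial}.
\end{definition}
These notions express solvability in zero rounds, given a port numbering in the
first case and a proper edge colouring with $\Delta$ colours in the second.
Triviality and colour-triviality both pass to relaxations.

For $X\subseteq\Sigma$, let $X^E$ be the set of labels compatible with every
element of $X$. We call $X$ \emph{closed} if $X=X^{EE}$, and \emph{admissible}
if $X$ and $X^E$ are both nonempty.

\begin{definition}
  The labels of the problem $\RE(\Pi)$ are the nonempty families of admissible
  subsets of $\Sigma$. Its constraints are:
  \begin{itemize}
  \item $(\cX_1,\dots,\cX_\Delta)$ is a configuration if
    $X_1\times\dots\times X_\Delta$ meets $N$ for every choice of sets
    $X_i\in\cX_i$;
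  \item $\cX$ and $\cY$ are compatible if $X\times Y\subseteq E$ for some
    $X\in\cX$ and $Y\in\cY$.
  \end{itemize}
  We call $\Pi$ a \emph{fixed point} if $\RE(\Pi)\to\Pi$.
\end{definition}
This is one full round of elimination. One usually keeps only a subproblem
$\REmax(\Pi)$. Its configurations are those that are maximal, for
coordinatewise inclusion, among the configurations made of families of closed
sets; its labels are the families occurring in them. The two versions are
equivalent: replace each set $X$ by $X^{EE}$, then enlarge the result to a
maximal configuration. Some authors require a fixed point to be isomorphic to
its image under $\REmax$. Proposition~\ref{prop:normal} will show that this
makes no difference.

\begin{lemma}\label{lem:basic}
  Let $\Pi$ be clean.
  \begin{itemize}
  \ptitem{i} The map $\eta(a)=\{\{a\}\}$ is a morphism from $\Pi$ to
    $\RE(\Pi)$, and every configuration of $\RE(\Pi)$ is usable.
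  \ptitem{ii} If $\Pi\to\Pi'$, then $\RE(\Pi)\to\RE(\Pi')$.
  \end{itemize}
\end{lemma}

\begin{proof}
\pt{i}: That $\eta$ is a morphism is immediate. A label $\cX$ is compatible
with $\eta(b)$ whenever $X\in\cX$ and $b\in X^E$. So any configuration of
$\RE(\Pi)$ extends to a solution whose other vertices carry images of
configurations of $\Pi$.

\pt{ii}: Given a reduction $f$, put
\begin{equation}\label{eq:phi}
  \varphi(X)=\big\{f(c)_i \ \big|\ c\in N,\ i\in[\Delta],\ c_i\in X\big\}\,.
\end{equation}
This set is nonempty when $X$ is, and $X\times Y\subseteq E$ implies
$\varphi(X)\times\varphi(Y)\subseteq E'$. In particular $\varphi$ preserves
admissibility. If $c\in N\cap\prod X_i$, then $f(c)\in N'\cap\prod\varphi(X_i)$.
Hence $\cX\mapsto\{\varphi(X)\mid X\in\cX\}$ is a morphism.
\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Lattice Problems}

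Balliu, Brandt, Kuhn, Olivetti and Saarhelo (\cite{auto}) generate fixed points
by closing the constraints under operations read from a diagram of labels. The
next definition and Lemma~\ref{lem:fixed} express their idea in terms of
lattices. What we add in this section is the converse.

A \emph{section} of a symmetric relation is the set of possible values for one
coordinate when all the other coordinates are fixed.

\begin{definition}
  A \emph{lattice problem} is a problem $(L,N,E)$ where $L$ is a finite lattice
  and:
  \begin{itemize}
  \item each section of $N$ is closed upwards and under binary meets;
  \item each section of $E$ is closed downwards and under binary joins.
  \end{itemize}
  It is \emph{distributive} if $L$ is.
\end{definition}
Thus a larger label is better for its own vertex and worse for the neighbour.
The basic example is sinkless orientation: $L=\{0<1\}$, the configurations are
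the tuples containing $1$, and the compatible pairs are those containing $0$.

By treating one coordinate at a time, we get the following rules for nonempty
subsets of $L$:
\begin{equation}\label{eq:box}
  \textstyle
  \prod_i X_i\subseteq N \ \Rightarrow\ \big(\bigwedge X_i\big)_i\in N\,,
  \qquad
  X\times Y\subseteq E \ \Rightarrow\ \big(\bigvee X,\bigvee Y\big)\in E\,.
\end{equation}

\begin{lemma}\label{lem:fixed}
  Every lattice problem is a fixed point.
\end{lemma}

\begin{proof}
We check that $\rho(\cX)=\bigwedge_{X\in\cX}\bigvee X$ is a morphism. Let
$(\cX_i)_i$ be a configuration. For every choice of $X_i\in\cX_i$, the tuple
$(\bigvee X_i)_i$ lies above an element of $N$, so it is in $N$.
By~\eqref{eq:box}, $(\rho(\cX_i))_i\in N$.

If $X\in\cX$, $Y\in\cY$ and $X\times Y\subseteq E$, then
$(\bigvee X,\bigvee Y)\in E$ by~\eqref{eq:box}. The pair
$(\rho(\cX),\rho(\cY))$ lies below it.
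\qed
\end{proof}

\begin{proposition}\label{prop:normal}
  Let $F$ be a fixed point.
  \begin{itemize}
  \ptitem{i} $F$ is equivalent to a problem $G$ that is isomorphic to
    $\REmax(G)$.
  \ptitem{ii} $F$ has a relaxation which is a lattice problem, and which is
    trivial [colour-trivial] only if $F$ is.
  \end{itemize}
\end{proposition}

\begin{proof}
Among the clean problems equivalent to $F$, choose $G=(\Sigma,N,E)$ with $|N|$
least and, subject to this, with $|\Sigma|$ least. If $\Sigma$ is empty, then
\pt{i} is clear, and a lattice problem without configurations proves \pt{ii}.
So assume that it is not.

By Lemma~\ref{lem:basic} we have $\RE(G)\to\RE(F)\to F\to G$. Call the
composite $\rho$. The map $\rho\eta$ sends the finite set $N$ to itself, so
some power $e=(\rho\eta)^k$ with $k\geq1$ is idempotent. Put
$r=(\rho\eta)^{k-1}\rho$. This is a reduction from $\RE(G)$ to $G$, and
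$r\eta=e$.

The permutations of the tuples in $e(N)$ form a clean subproblem of $G$ that is
equivalent to $G$. By minimality, they exhaust $N$. Hence every label
$b\in\Sigma$ is an entry $d_j$ of a configuration with $r(\eta(d))=d$.

\smallbreak\noindent
\textit{Claim:} for every configuration $(\cX_i)_i$ of $\RE(G)$ there is
$c\in N$ such that $c_i\in X^{EE}$ for all $i$ and all $X\in\cX_i$.

\smallbreak\noindent
\textit{Proof of claim:} the configuration is usable by Lemma~\ref{lem:basic};
let $c$ be its image under $r$. For $X\in\cX_i$:
\fact{$b\in X^E$}
\by{definition of $\RE(G)$, with $d$ and $j$ chosen for $b$ as above}
\fact{$\cX_i$ is compatible with $\eta(d)_j$}
\by{$r$ is a reduction and $r(\eta(d))=d$}
\fact{$(c_i,b)\in E$.}

\smallbreak\noindent
\pt{i}: For $a\in\Sigma$, let $a\up$ be the family of closed admissible sets
containing $a$. It contains $\{a\}^{EE}$. For $c\in N$, the tuple
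$c\up=(c_i\up)_i$ is a configuration of $\RE(G)$. By the claim, every
configuration made of families of closed sets is included in some $c\up$. So
every configuration of $\REmax(G)$ has the form $c\up$.

The problem $\REmax(G)$ is equivalent to $G$. It is also clean, because its
configurations are usable in $\RE(G)$ and are fixed by the reduction to
$\REmax(G)$. Minimality of $|N|$ therefore forces $c\mapsto c\up$ to be a
bijection from $N$ onto the configurations of $\REmax(G)$. Minimality of
$|\Sigma|$ then forces $a\mapsto a\up$ to be a bijection on labels. Finally,
$a\up$ and $b\up$ are compatible iff $(a,b)\in E$; for the ``if'' part, use the
sets $\{a\}^{EE}$ and $\{a\}^E$.

\smallbreak\noindent
\pt{ii}: Let $L$ be the lattice of closed subsets of $\Sigma$. Its meets are
intersections. Declare $X$ and $Y$ compatible if $X\times Y\subseteq E$.
Declare $(X_i)_i$ a configuration if $\prod X_i$ meets $N$, or if
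$X_i^E=\emptyset$ for some $i$. Note that a closed set $X$ with $X^E=\emptyset$
equals $\Sigma$.

The sets compatible with $Y$ are those below $Y^E$, so compatibility has the
required form. Configurations are closed upwards. For meets, let
$(X,Z_2,\dots,Z_\Delta)$ and $(X',Z_2,\dots,Z_\Delta)$ be configurations. If
some $Z_i^E$ is empty, or if $X$ or $X'$ is $\Sigma$, then
$(X\cap X',Z_2,\dots,Z_\Delta)$ is clearly a configuration. Otherwise both
products meet $N$ and all the sets are admissible. Then
$(\{X,X'\},\{Z_2\},\dots,\{Z_\Delta\})$ is a configuration of $\RE(G)$, and the
claim gives an element of $N$ in
$(X\cap X')\times Z_2\times\dots\times Z_\Delta$.

We thus have a lattice problem, and $a\mapsto\{a\}^{EE}$ is a morphism from $G$
to it. Suppose that $(X_i)_i$ witnesses its triviality [colour-triviality].
Then $X_i\subseteq X_i^E$ for each $i$. Since $\Sigma\neq\emptyset$, this rules
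out $X_i^E=\emptyset$. So $\prod X_i$ contains an element of $N$, which is a
witness for $G$.
\qed
\end{proof}

\begin{corollary}
  A problem has a [strongly] nontrivial fixed point relaxation iff it relaxes
  to a [strongly] nontrivial lattice problem.
\end{corollary}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Predicates and Playability}

A game whose outcomes are labels can be summarised by the sets of labels into
which one player can force the outcome. We now use these summaries as labels.
The three operations below are taken from Hyvernat's model of linear logic
(\cite{pt}), where they are defined for monotone predicate transformers. From
now on, label sets are nonempty.

\begin{definition}
  A \emph{predicate} on $\Sigma$ is a family $A\subseteq\Pow(\Sigma)$, closed
  under supersets, with $\Sigma\in A$ and $\emptyset\notin A$. Its \emph{dual}
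  is $A^*=\{X\mid\Sigma\setminus X\notin A\}$. For $R\subseteq\Sigma^k$ we
  write:
  \begin{itemize}
  \item $R\in A_1\otimes\dots\otimes A_k$ if $R$ contains some product
    $\prod X_i$ with $X_i\in A_i$;
  \item $R\in A_1\Par\dots\Par A_k$ if $R$ meets every product $\prod X_i$ with
    $X_i\in A_i^*$.
  \end{itemize}
\end{definition}
The predicates on $\Sigma$ form a distributive lattice under $\cap$ and $\cup$.
Duality is an involution that exchanges these two operations, and $X\in A^*$
iff $X$ meets every member of $A$.

\begin{definition}
  For $\Pi=(\Sigma,N,E)$, the labels of the problem $\M(\Pi)$ are the
  predicates on $\Sigma$. Its constraints are:
  \begin{itemize}
  \item $(A_1,\dots,A_\Delta)$ is a configuration if
    $N\in A_1\Par\dots\Par A_\Delta$;
  \item $A$ and $B$ are compatible if $E\in A^*\Par B^*$, that is, if
    $X\times Y$ meets $E$ for all $X\in A$ and $Y\in B$.
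  \end{itemize}
\end{definition}
This is very close to round elimination. Represent a label $\cX$ of $\RE(\Pi)$
by the predicate $A$ whose dual is generated by $\cX$. The condition on
configurations is then the same as above, while compatibility reads
$E\in A^*\otimes B^*$. The passage from $\RE$ to $\M$ weakens this one tensor to
a par.

\begin{proposition}\label{prop:free}
  Let $\Pi$ be a problem.
  \begin{itemize}
  \ptitem{i} $\M(\Pi)$ is a distributive lattice problem, and there is a
    morphism from $\Pi$ to $\M(\Pi)$.
  \ptitem{ii} Let $F$ be a distributive lattice problem. Suppose that there is
    a morphism from $\Pi$ to $F$, or that $\Pi$ is clean and $\Pi\to F$. Then
    there is a morphism from $\M(\Pi)$ to $F$.
  \end{itemize}
\end{proposition}

\begin{proof}
\pt{i}: Compatibility of $A$ with a fixed $B$ is a condition on each member of
$A$. It is therefore closed downwards and under unions. Being a configuration
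is a condition on each member of $A_1^*$, when the other coordinates are fixed.
It is therefore closed upwards and under intersections. The morphism sends $a$
to the self-dual predicate $\{X\mid a\in X\}$.

\pt{ii}: Write $F=(L,N_F,E_F)$ and let $h:\Sigma\to L$ be a morphism. If we are
only given a reduction from a clean $\Pi$, take $h(a)=\bigvee\varphi(\{a\})$
with $\varphi$ as in~\eqref{eq:phi}. This preserves configurations by upward
closure, and compatibility by~\eqref{eq:box}.

For a predicate $A$, define
\begin{equation}\label{eq:distr}
  \hat h(A)\ =\ \bigvee_{X\in A}\ \bigwedge h(X)
           \ =\ \bigwedge_{Y\in A^*}\ \bigvee h(Y)\,.
\end{equation}
The second equality is where distributivity is used. A finite distributive
lattice embeds in a power of $\{0<1\}$, so it suffices to check the equality in
$\{0<1\}$. There, with $T=h^{-1}(1)$, the first expression is $1$ iff $T\in A$,
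and the second is $1$ iff $T\in A^{**}$.

For edges, we use the first expression:
\fact{$A$ and $B$ are compatible in $\M(\Pi)$}
\by{$h$ is a morphism and $E_F$ is closed downwards}
\fact{$\big(\bigwedge h(X),\bigwedge h(Y)\big)\in E_F$ for all $X\in A$ and
  $Y\in B$}
\by{rule~\eqref{eq:box}}
\fact{$\big(\hat h(A),\hat h(B)\big)\in E_F$.}

\smallbreak
For vertices, we use the second one:
\fact{$(A_i)_i$ is a configuration of $\M(\Pi)$}
\by{$h$ is a morphism and $N_F$ is closed upwards}
\fact{$\big(\bigvee h(Y_i)\big)_i\in N_F$ for all choices of $Y_i\in A_i^*$}
\by{rule~\eqref{eq:box}}
\fact{$\big(\hat h(A_i)\big)_i\in N_F$.\qed}
\end{proof}

\noindent
Here is the criterion that Brandt et al.\ extracted from Marks's argument.

\begin{definition}[\cite{trees}]
  $\Pi$ is \emph{playable} if there are maps
  $\Lambda_i:\Pow(\Sigma)\to\{\mathrm{Alice},\mathrm{Bob}\}$, for
  $i\in[\Delta]$, such that:
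  \begin{itemize}
  \ptitem{A} if $\Lambda_i(S_i)=\mathrm{Alice}$ for all $i$, then some $c\in N$
    has $c_i\notin S_i$ for all $i$;
  \ptitem{B} if $\Lambda_i(S)=\Lambda_i(T)=\mathrm{Bob}$, then $S\times T$
    meets $E$.
  \end{itemize}
\end{definition}

\begin{lemma}\label{lem:playable}
  $\Pi$ is playable iff $\M(\Pi)$ is colour-trivial.
\end{lemma}

\begin{proof}
If $(A_i)_i$ witnesses colour-triviality, put $\Lambda_i(S)=\mathrm{Bob}$ iff
$S\in A_i$. Then \pt{B} is the compatibility of $A_i$ with itself. Condition
\pt{A} holds because $S_i\notin A_i$ means $\Sigma\setminus S_i\in A_i^*$.

Conversely, let $A_i$ consist of the supersets of those $S$ with
$\Lambda_i(S)=\mathrm{Bob}$. By~\pt{B}, $\Lambda_j(\emptyset)=\mathrm{Alice}$
for all $j$. Taking $S_i=\Sigma$ and $S_j=\emptyset$ for $j\neq i$ in \pt{A}
then shows that $\Lambda_i(\Sigma)=\mathrm{Bob}$. So $A_i$ is a predicate, and
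it is compatible with itself by~\pt{B}. If $X_i\in A_i^*$ for all $i$, then
$\Lambda_i(\Sigma\setminus X_i)=\mathrm{Alice}$ for all $i$, and $\prod X_i$
meets $N$ by~\pt{A}.
\qed
\end{proof}

\noindent
Together with Lemma~\ref{lem:fixed} and Proposition~\ref{prop:free}, this
gives:

\begin{corollary}\label{cor:simulation}
  If $\Pi$ is not playable, then $\M(\Pi)$ is a strongly nontrivial fixed point
  relaxation of $\Pi$, with at most $2^{2^{|\Sigma|}}$ labels.

  A clean problem is non-playable iff it relaxes to a strongly nontrivial
  distributive lattice problem.
\end{corollary}
Proposition~\ref{prop:free} also removes the need to search for a distributive
lattice. To decide whether a clean problem has a nontrivial distributive
relaxation, of any size, it is enough to test $\M(\Pi)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Borel Lower Bounds}

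Playability only sees \emph{strong} nontriviality, whereas lower bounds from
round elimination need nothing more than nontriviality. We now show that this
weaker hypothesis is enough for Borel graphs too, as long as the lattice is
distributive.

\begin{definition}
  A problem is \emph{Borel solvable} if it has a Borel solution on every
  acyclic $\Delta$-regular Borel graph on a standard Borel space.
\end{definition}
This property passes to relaxations, since a Borel linear order of the vertices
orders the edges at each vertex. We will use three standard facts.
\begin{itemize}
\item Games of length $\omega$ with countably many moves and a Borel winning
  condition are determined (\cite{martin}).
\item A Borel graph of bounded degree has a Borel maximal independent set, and
  a Borel proper edge colouring with finitely many colours (\cite{kst}).
\item A Borel collection of finite nonempty sets, each inside one component of
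  a locally finite Borel graph, has a Borel maximal pairwise disjoint
  subcollection (\cite[Lemma~7.3]{km}).
\end{itemize}

\begin{definition}
  For a lattice problem $F=(L,N,E)$, let $L^+$ be $L$ with a new least element
  $\bot$ and a new greatest element $\top$. Put $F^+=(L^+,N^+,E^+)$, where
  $N^+$ is $N$ together with all tuples containing $\top$, and $E^+$ is $E$
  together with all pairs containing $\bot$.
\end{definition}

\begin{lemma}\label{lem:plus}
  $F^+$ is a lattice problem. It is distributive if $F$ is, and trivial only if
  $F$ is.
\end{lemma}

\begin{proof}
A section of $N^+$ is $L^+$, or $\{\top\}$, or a section of $N$ with $\top$
added. The case of $E^+$ is dual. Adding new bounds to a lattice preserves
distributivity. Since $\top$ is not compatible with itself, a witness of
triviality for $F^+$ lies in $N$, and is a witness for $F$.
\qed
\end{proof}

The games in the next proof, and the use of cycles to deal with symmetric
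trees, come from Marks (\cite{marks}); games for arbitrary sets of labels were
introduced in~\cite{trees}. Here the players also choose the port numbers, and
the lemma above makes the cycle argument available for every problem.

\begin{proposition}\label{prop:borel}
  A nontrivial distributive lattice problem is not Borel solvable. In
  particular, if $\Pi$ is Borel solvable, then $\M(\Pi)$ is trivial.
\end{proposition}

\begin{proof}
The second statement follows from the first by Proposition~\ref{prop:free}. Let
$F$ be a Borel solvable distributive lattice problem. We show that $\M(F^+)$ is
trivial. The identity of $F^+$ gives a morphism from $\M(F^+)$ to $F^+$ by
Proposition~\ref{prop:free}, so $F$ will be trivial by Lemma~\ref{lem:plus}.

\smallbreak\noindent
\textit{The graph.} A \emph{network} is a $\Delta$-regular tree in which the
half-edges at each vertex are numbered by $[\Delta]$ (the \emph{ports}), and
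each vertex has an identifier in $\mathbb{N}$ different from those of its
neighbours. Let $Z$ be the set of rooted networks up to isomorphism. An element
of $Z$ is specified by the identifier of the root and, level by level, by a
\emph{description} of every other vertex: its identifier and the port that
leads back to its parent. With the product topology, $Z$ is a Polish space.

For $z\in Z$ and $i\in[\Delta]$, let $z\cdot i$ be the same network rooted at
the neighbour behind port $i$. If $j$ is the port of this neighbour that leads
back, we join the half-edges $(z,i)$ and $(z\cdot i,j)$. This defines a
$\Delta$-regular Borel multigraph on $Z$. It has no loops, because adjacent
vertices have different identifiers.

The acyclic components form a Borel set, on which we take a Borel solution
of~$F$. In the other components, take a Borel maximal collection of pairwise
disjoint cycles, counting two parallel edges as a cycle. Each of these
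components contains at least one selected cycle. Orient each selected cycle in
a Borel way. A vertex on such a cycle picks its outgoing edge, and any other
vertex picks its least port leading closer to the selected cycles. No edge is
picked by both of its ends. Label the picked half-edges $\top$ and the others
$\bot$. Altogether we obtain a Borel solution
\[ s:Z\times[\Delta]\to L^+ \]
of $F^+$ on the whole multigraph.

\smallbreak\noindent
\textit{The games.} Fix $n\in\mathbb{N}$ and $i\in[\Delta]$. Two players build
a network whose root has identifier $n$. In round $k\geq1$, \emph{Inner}
describes the vertices at distance $k$ that lie behind port $i$. Then
\emph{Outer} describes the other vertices at distance $k$. A play produces some
$z\in Z$, and its outcome is $s(z,i)$.

Let $A_{n,i}$ be the family of those $X\subseteq L^+$ into which Outer can
force the outcome. This is a predicate on $L^+$. By Borel determinacy, Inner
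can force the outcome into any member of $A_{n,i}^*$. There are finitely many
predicates on $L^+$, so there are $n\neq m$ with $A_{n,i}=A_{m,i}$ for all $i$.
Call this common predicate $A_i$.

\smallbreak\noindent
\textit{The tuple $(A_i)_i$ is a configuration.} Let $X_i\in A_i^*$, and let
$\sigma_i$ be a strategy of Inner forcing $X_i$ in the game for $(n,i)$. Build
$z$ with root identifier $n$ by letting $\sigma_i$ describe the branch behind
port $i$. Its move in round $k$ depends only on the levels before $k$, so this
is well defined. For each $i$, the network $z$ is the result of a play
following $\sigma_i$. Hence $(s(z,i))_i\in N^+\cap\prod X_i$.

\smallbreak\noindent
\textit{Any $A_i$ and $A_j$ are compatible.} Let $\tau$ be a strategy of Outer
forcing $X\in A_i$ in the game for $(n,i)$. Let $\tau'$ be a strategy of Outer
forcing $Y\in A_j$ in the game for $(m,j)$. Take vertices $u$ and $v$ with
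identifiers $n$ and $m$, and join port $i$ of $u$ to port $j$ of $v$. Let
$\tau$ describe the side of $u$, and $\tau'$ the side of $v$.

In the game played by $\tau$, the first move of Inner is the description
$(m,j)$ of $v$. For $k\geq2$, the $k$th move of Inner is the $(k-1)$th move of
$\tau'$. The game played by $\tau'$ is symmetric, so both plays are defined by
induction on $k$. If $z$ is the resulting network rooted at $u$, then
$s(z,i)\in X$ and $s(z\cdot i,j)\in Y$. These two labels lie on one edge, so
$X\times Y$ meets $E^+$.
\qed
\end{proof}

Perfect matching shows that this goes beyond playability. It is colour-trivial,
hence playable. Now take the distributive lattice $\{\bot,m,u,\top\}$, where
$m$ (``matched'') and $u$ (``unmatched'') are incomparable. Allow the
permutations of $(m,u,\dots,u)$ and the tuples containing $\top$. Declare
$(m,m)$, $(u,u)$ and the pairs containing $\bot$ compatible. This is a
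nontrivial lattice problem which relaxes perfect matching. We recover Marks's
theorem (\cite{marks}) that perfect matching is not Borel solvable.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Fixed Points with Borel Solutions}

Distributivity cannot be dropped from Proposition~\ref{prop:borel}. A Borel
construction can recognise that a path is infinite in both directions, which a
local algorithm cannot do. We exploit this with one extra label, reserved for
such paths.

\begin{definition}
  Let $F=(L,N,E)$ be a lattice problem and $y\in L$. The labels of $F^y$ are
  those of $L^+$ and a new label $\ell$, which lies between $\bot$ and $\top$
  and is incomparable with every element of $L$.
  \begin{itemize}
  \item The configurations are those of $N$, the tuples containing $\top$, and
    the \emph{line configurations}: two entries are $\ell$, and all the others
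    are elements of $L$ above or equal to $y$.
  \item The compatible pairs are those of $E$, the pairs containing $\bot$, and
    $(\ell,\ell)$.
  \end{itemize}
\end{definition}

\begin{lemma}\label{lem:lines}
  $F^y$ is a lattice problem. It is nontrivial if $F$ is. It is strongly
  nontrivial if $F$ is strongly nontrivial and $(y,y)\notin E$.
\end{lemma}

\begin{proof}
The labels form a lattice, with $\ell\wedge x=\bot$ and $\ell\vee x=\top$ for
$x\in L$. Put $U=\{x\in L\mid x\geq y\}$, and fix $\Delta-1$ entries of a tuple.
If one of them is $\top$, the section is the whole lattice. Otherwise it is
$S\cup\{\top\}$, where $S$ is:
\begin{itemize}
\item a section of $N$, if all the fixed entries are in $L$;
\item $\{\ell\}$, if one of them is $\ell$ and the others are in $U$;
\item $U$, if two of them are $\ell$ and the others are in $U$;
\item empty in the remaining cases.
\end{itemize}
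Each of these sections is closed upwards and under meets. The sections of
compatibility are the whole lattice, $\{\bot\}$, $\{\bot,\ell\}$, and the
sections of $E$ with $\bot$ added. Each is closed downwards and under joins.

A witness of triviality or colour-triviality does not contain $\top$. So it is
either a witness for $F$ or a line configuration. As $\Delta\geq3$, a line
configuration has an entry $x\in U$. This entry is not compatible with $\ell$,
and it is compatible with itself only if $(y,y)\in E$.
\qed
\end{proof}

We apply this to $\Delta$-colouring. Let $C$ be the following problem on the
lattice $\Pow([\Delta])$. Two sets are compatible if they are disjoint. A tuple
$(S_i)_i$ is a configuration if every permutation $\pi$ of $[\Delta]$ satisfies
$\pi(i)\in S_i$ for some $i$.\footnote{By Hall's theorem, this is a
reformulation of the fixed point for $\Delta$-colouring from~\cite{hide}.}

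When $S_2,\dots,S_\Delta$ are fixed, the condition says that $S_1$ contains
certain elements. So $C$ is a lattice problem. It is strongly nontrivial,
because only $\emptyset$ is compatible with itself and
$(\emptyset,\dots,\emptyset)$ is not a configuration. Each constant tuple
$(\{k\},\dots,\{k\})$ is a configuration.

\begin{proposition}\label{prop:separation}
  Let $y=\{\Delta-1,\Delta\}$. The problem $C^y$, which has $2^\Delta+3$
  labels, is a strongly nontrivial fixed point and is Borel solvable. In
  particular, it is playable.
\end{proposition}

\begin{proof}
It is a strongly nontrivial fixed point by Lemmas~\ref{lem:fixed}
and~\ref{lem:lines}. For the Borel solution we use a partial colouring
from~\cite{trees}.

In a $\Delta$-regular Borel forest, remove Borel maximal independent sets
$I_1,\dots,I_{\Delta-2}$ one after the other, and give colour $k$ to $I_k$.
Each remaining vertex has a neighbour in every $I_k$. The remaining graph
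therefore consists of finite paths, rays and bi-infinite lines. In each finite
path or ray, select an endpoint in a Borel way, and use the colours $\Delta-1$
and $\Delta$ according to the parity of the distance to it.

A vertex of colour $k$ puts $\{k\}$ on all its half-edges. A vertex on a line
puts $\ell$ on the two edges of the line, and $y$ on its other edges. These
other edges lead to vertices of colours at most $\Delta-2$, so we have a
solution.

Finally, $\M(C^y)$ is trivial by Proposition~\ref{prop:borel}, and $C^y$ is
playable by Lemma~\ref{lem:playable}.
\qed
\end{proof}

With Corollary~\ref{cor:simulation}, this shows that fixed points are strictly
stronger than the game criterion, even on edge-coloured trees. The example is
not an accident of one particular lattice. To see this, we first move problems
from a sublattice to the whole lattice.

\begin{lemma}\label{lem:extend}
  Let $K$ be a sublattice of a finite lattice $L$, and let $F=(K,N,E)$ be a
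  nontrivial lattice problem. There is a nontrivial lattice problem $F'$ on $L$
  such that the inclusion is a morphism from $F$ to $F'$.
\end{lemma}

\begin{proof}
Let $N'$ be the upward closure of $N$ in $L^\Delta$, and $E'$ the downward
closure of $E$ in $L^2$. Suppose that $c\leq(x,z_2,\dots,z_\Delta)$ and
$c'\leq(x',z_2,\dots,z_\Delta)$, with $c,c'\in N$. Then
\[ (c_1\wedge c'_1,\ c_2\vee c'_2,\ \dots,\ c_\Delta\vee c'_\Delta) \]
is in $N$ and lies below $(x\wedge x',z_2,\dots,z_\Delta)$. So the sections of
$N'$ are closed under meets, and the argument for $E'$ is dual. If $x\in N'$
witnessed triviality, so would any $c\in N$ with $c\leq x$.
\qed
\end{proof}

\begin{proposition}\label{prop:sharp}
  Let $L$ be a finite lattice.
  \begin{itemize}
  \ptitem{i} If $L$ is not modular, some nontrivial lattice problem on $L$ is
    Borel solvable.
  \ptitem{ii} $L$ is distributive iff $\M(F)$ is nontrivial for every
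    nontrivial lattice problem $F$ on $L$.
  \end{itemize}
\end{proposition}

\begin{proof}
A non-modular lattice has the pentagon as a sublattice. A modular lattice that
is not distributive has the diamond, with three atoms, as a sublattice
(\cite{dp}).

\smallbreak\noindent
\pt{i}: By Lemma~\ref{lem:extend}, it is enough to treat the pentagon. Let $O$
be sinkless orientation on $\{0<1\}$, and take $y=0$. The labels of $O^y$ form
a pentagon, and $O^y$ is nontrivial by Lemma~\ref{lem:lines}.

Given a $\Delta$-regular Borel forest, build a Borel maximal spanning subgraph
$H$ of maximum degree at most $2$, by going greedily through the classes of a
Borel edge colouring. The components of $H$ are finite paths (possibly single
vertices), rays and bi-infinite lines.
\begin{itemize}
\item A vertex on a line puts $\ell$ on its two edges in $H$.
\item A vertex on a ray picks its edge in $H$ towards infinity.
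\item In each finite path, select an endpoint $v$ in a Borel way. It picks its
  least edge outside $H$, and the other vertices pick their edge towards $v$.
\end{itemize}
An edge outside $H$ is picked only by a vertex of degree at most $1$ in $H$. By
maximality its other end has degree $2$ in $H$, so no edge is picked twice.
Label the picked half-edges $1$, and all half-edges still unlabelled $0$. This
is a Borel solution of $O^y$.

\smallbreak\noindent
\pt{ii}: If $L$ is distributive, then $\M(F)\to F$ by
Proposition~\ref{prop:free}, so $\M(F)$ is nontrivial when $F$ is. If $L$ is not
modular, use \pt{i} and Proposition~\ref{prop:borel}. There remains the case
where $L$ contains a diamond.

Identify the atoms of the diamond with $\mathbb{Z}/3\mathbb{Z}$, and write
$\bot$ and $\top$ for its bounds. Define a problem $F$ as follows. Its
configurations are the tuples of atoms with sum $1$ and the tuples containing
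$\top$. Its compatible pairs are the pairs of atoms with sum $0$ and the pairs
containing $\bot$. Each section contains at most one atom or is the whole
diamond, and $F$ is a lattice problem. Only $\bot$ and the atom $0$ are
compatible with themselves, so $F$ is strongly nontrivial.

Let $A$ be the self-dual predicate ``contains at least two atoms''. The sumset
of any two $2$-element subsets of $\mathbb{Z}/3\mathbb{Z}$ is the whole group.
So $A$ is compatible with itself and $(A,\dots,A)$ is a configuration: $\M(F)$
is trivial. Let $F'$ be given by Lemma~\ref{lem:extend}.
Proposition~\ref{prop:free}, applied to the morphism $F\to F'\to\M(F')$, gives
$\M(F)\to\M(F')$. Hence $\M(F')$ is trivial, while $F'$ is not.
\qed
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section*{Conclusion}

The difference between the two methods lies in equation~\eqref{eq:distr}. Round
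elimination keeps the alternation of meets and joins in the order in which the
rounds produce them. A game remembers only which sets each player can force,
and this amounts to applying the distributive law. That law is what lets the
argument survive infinite plays, and it is also why the argument misses
problems such as $C^y$.

\medbreak
Proposition~\ref{prop:sharp} leaves one case open. We do not know whether a
nontrivial problem on a modular lattice can be Borel solvable. The diamond
above is the first example to examine: does every $\Delta$-regular Borel forest
carry a Borel flow with values in $\mathbb{Z}/3\mathbb{Z}$ and divergence $1$ at
every vertex?

\medbreak
Our simulation covers the playability criterion and its extension in
Proposition~\ref{prop:borel}. Determinacy can also be combined with reductions
that modify the underlying graph. We have not shown that every lower bound
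obtained in that way comes from a fixed point, and it would be interesting to
know which of these reductions preserve the existence of a nontrivial lattice
relaxation.

\begin{thebibliography}{99}

\bibitem{universal}
Balliu, A., Brandt, S., Gabsdil, O., Olivetti, D., Suomela, J.:
On the universality of round elimination fixed points.
In: SODA (2026)

\bibitem{hide}
Balliu, A., Brandt, S., Kuhn, F., Olivetti, D.:
Distributed $\Delta$-coloring plays hide-and-seek.
In: STOC (2022)

\bibitem{auto}
Balliu, A., Brandt, S., Kuhn, F., Olivetti, D., Saarhelo, J.:
Towards fully automatic distributed lower bounds.
In: DISC (2025). Full version: arXiv:2410.20224

\bibitem{speedup}
Brandt, S.:
An automatic speedup theorem for distributed problems.
In: PODC (2019)

\bibitem{trees}
Brandt, S., Chang, Y.-J., Greb\'ik, J., Grunau, C., Rozho\v{n}, V.,
Vidny\'anszky, Z.:
Local problems on trees from the perspectives of distributed algorithms,
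finitary factors, and descriptive combinatorics.
In: ITCS (2022). Full version: arXiv:2106.02066

\bibitem{sinkless}
Brandt, S., Fischer, O., Hirvonen, J., Keller, B., Lempi\"ainen, T.,
Rybicki, J., Suomela, J., Uitto, J.:
A lower bound for the distributed Lov\'asz local lemma.
In: STOC (2016)

\bibitem{dp}
Davey, B.A., Priestley, H.A.:
Introduction to Lattices and Order. 2nd edn.
Cambridge University Press (2002)

\bibitem{pt}
Hyvernat, P.:
Predicate transformers and linear logic: yet another denotational model.
In: CSL. LNCS 3210, Springer (2004)

\bibitem{km}
Kechris, A.S., Miller, B.D.:
Topics in Orbit Equivalence.
Lecture Notes in Mathematics 1852, Springer (2004)

\bibitem{kst}
Kechris, A.S., Solecki, S., Todorcevic, S.:
Borel chromatic numbers.
Advances in Mathematics \textbf{141} (1999) 1--44

\bibitem{marks}
Marks, A.S.:
A determinacy approach to Borel combinatorics.
Journal of the American Mathematical Society \textbf{29} (2016) 579--600

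\bibitem{martin}
Martin, D.A.:
Borel determinacy.
Annals of Mathematics \textbf{102} (1975) 363--371

\end{thebibliography}
\end{document}
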